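\documentclass[12pt,a4paper]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\tow}{\operatorname{tow}}

\title{Mutual-visibility colourings of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S$ of vertices of a graph $G$ is a \emph{mutual-visibility set} if every two of its vertices are joined by a shortest path with no internal vertex in $S$. Let $\chi_\mu(G)$ be the least number of such sets that partition $V(G)$. For the hypercube $Q_n$, Axenovich and Liu showed that $\chi_\mu(Q_n)$ is unbounded and is $O(\log\log n)$, and they asked for its order of magnitude.

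We answer this question by proving that $\chi_\mu(Q_n)=\Theta(\log^*n)$, where $\log^*$ is the iterated logarithm. The same estimate holds for Hamming graphs over any fixed alphabet. The upper bound rests on a colouring of the subsets of an $n$-set by two binary checksums under which no subcube of dimension $580\log^*n$ has a monochromatic middle layer, provided that $n$ is large.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph. Following Di Stefano~\cite{DiStefano}, call $S\subseteq V(G)$ a \emph{mutual-visibility set} if any two vertices of $S$ are joined by a shortest path of $G$ whose internal vertices all lie outside $S$. The largest size of such a set is denoted by $\mu(G)$. Klav\v zar, Kuziak, Valenzuela-Tripodoro and Yero~\cite{KKVY} introduced the \emph{mutual-visibility chromatic number} $\chi_\mu(G)$, which is the least number of colours in a vertex colouring of $G$ where each colour class is a mutual-visibility set. Clearly, $\chi_\mu(G)\ge |V(G)|/\mu(G)$.

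The \emph{hypercube} $Q_n$ has the subsets of $\{1,\dots,n\}$ as vertices, two sets being adjacent if they differ in exactly one element. Cicerone, Di Fonso, Di Stefano, Navarra and Piselli~\cite{CDDNP} found mutual-visibility sets of size $\Omega(2^n/\sqrt n)$ in $Q_n$. Axenovich and Liu~\cite{AL} improved this to $\mu(Q_n)>0.186\cdot 2^n$, using the linear-algebraic construction of Ellis, Ivan and Leader~\cite{EIL}. This prompted the question in~\cite{KKVY} whether $\chi_\mu(Q_n)$ is bounded. The answer is negative: it was shown in~\cite[Theorem~1.5]{AL} that
\begin{equation}\label{eq:AL}
 \chi_\mu(Q_n)\to\infty\quad\text{and}\quad \chi_\mu(Q_n)=O(\log\log n).
\end{equation}
In the concluding section of~\cite{AL}, Axenovich and Liu asked for the order of magnitude of $\chi_\mu(Q_n)$. We are not aware of any published improvement of~\eqref{eq:AL}. Our main result settles their problem.

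\begin{theorem}\label{thm:main}
As $n\to\infty$, we have
\[
 \left(\frac12-o(1)\right)\log^*n\le \chi_\mu(Q_n)\le 1200\log^*n.
\]
\end{theorem}

The substance of the theorem is the upper bound. The lower bound is the Ramsey argument of~\cite{AL}, carried out more economically.

Mutual visibility in Hamming graphs was also proposed for study in~\cite{AL}. The \emph{Hamming graph} $H(n,q)$ has vertex set $\{1,\dots,q\}^n$, with two words adjacent if they differ in exactly one coordinate. The order of magnitude turns out to be the same for every alphabet.

\begin{theorem}\label{thm:hamming}
For every fixed $q\ge2$, we have $\chi_\mu(H(n,q))=\Theta(\log^*n)$ as $n\to\infty$.
\end{theorem}

Both upper bounds come from a statement about daisies, which were introduced by Bollob\'as, Leader and Malvenuto~\cite{BLM}. For disjoint sets $K$ and $M$ with $|M|=m$, the \emph{$(r,m)$-daisy} with \emph{stem} $K$ and \emph{base} $M$ is the family
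\[
 \{K\cup P: P\subseteq M,\ |P|=r\}.
\]
No restriction is placed on the size of the stem. Thus the $(r,2r)$-daisies are exactly the middle layers of the $2r$-dimensional subcubes. If such a layer lies in one colour class, then it blocks every shortest path from the bottom of the subcube to its top.

\begin{theorem}\label{thm:daisy}
If $n$ is sufficiently large and $r:=290\log^*n$, then the subsets of $\{1,\dots,n\}$ can be coloured with four colours so that no $(r,2r)$-daisy is monochromatic.
\end{theorem}

This is best possible apart from the constant $290$, since Ramsey's theorem gives a monochromatic $(r,2r)$-daisy with empty stem for some $r=(1-o(1))\log^*n$ (see Lemma~\ref{lem:ER}).

Let us compare Theorem~\ref{thm:daisy} with earlier work. The upper bound in~\eqref{eq:AL} uses a random colouring and the Local Lemma, which needs $r$ to be of order $\log\log n$. Pudl\'ak, R\"odl and Sales~\cite{PRS} studied the Ramsey numbers of daisies, and their lower bound for arbitrary stems is also obtained from the Local Lemma. They proved tower-type bounds in two easier settings: when several consecutive layers of the subcube are each required to be monochromatic, and when the stem is small relative to the base. The latter bound was strengthened by Sales~\cite{Sales}. Neither setting suffices here, as a single layer with an arbitrary stem can block visibility. Moreover, each unit of $r$ costs us extra colours, so Theorem~\ref{thm:main} needs both a bounded number of colours in Theorem~\ref{thm:daisy} and an $r$ that is linear in $\log^*n$.

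Our construction follows the two-checksum scheme of Pikhurko, Yang and Zhu~\cite[Section~5]{PYZ}, who used it to bound Tur\'an densities of hypergraph augmentations. Their second checksum adds up random local colours of small parts of a set. When the checksums agree on a family of sets with a common stem, the contribution of the stem cancels. What remains is a configuration that the local colouring was designed to avoid. In a Tur\'an problem one may discard the sets that have an inconvenient part, whereas we have to colour every set. So both of our checksums run over all subsets of a given size, and the stem is cancelled by a parity count.

\medskip\noindent\textbf{Organization of the paper.} Notation is collected in Section~\ref{sec:notation}. We prove Theorem~\ref{thm:daisy} in Section~\ref{sec:checksums}. The upper bounds of Theorems~\ref{thm:main} and~\ref{thm:hamming} are derived from it in Section~\ref{sec:upper}, and the lower bounds are proved in Section~\ref{sec:lower}. Two open problems are stated in Section~\ref{sec:concluding}.

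\section{Notation and conventions}\label{sec:notation}

We write $[n]:=\{1,\dots,n\}$ and let $\binom Vk$ be the family of $k$-subsets of $V$. Elements of a set of integers are always listed in increasing order. Put $\tow(0):=1$ and $\tow(i+1):=2^{\tow(i)}$. Then $\log^*n$ is the least $i$ with $n\le\tow(i)$.

A \emph{local colouring} of \emph{arity} $k$ is a function $h:\binom{[n]}k\to\F_2$. We say that $h$ is \emph{constant on} $V\subseteq[n]$ if its restriction to $\binom Vk$ is constant. The \emph{checksum} of $h$ is the function
\[
 \sigma_h(A):=\sum_{S\in\binom Ak}h(S)\in\F_2,\qquad A\subseteq[n].
\]
For integers $a,b\ge0$, the \emph{padding} $h^{a,b}$ is the local colouring of arity $a+k+b$ that ignores the first $a$ and the last $b$ elements:
\[
 h^{a,b}(x_1,\dots,x_{a+k+b}):=h(x_{a+1},\dots,x_{a+k}).
\]
Note that $h\mapsto h^{a,b}$ is a linear map over $\F_2$.

\section{Avoiding monochromatic daisies via two checksums}\label{sec:checksums}

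Throughout this section, $n$ is sufficiently large. We put
\[
 s:=\log^*n+1\quad\text{and}\quad k:=10s,
\]
let $T$ be the power of $2$ with $k\le T<2k$, and define
\[
 d_1:=k+2T-1,\qquad d_2:=k+3T-1,\qquad m:=13T+25s.
\]
Thus $d_1<d_2<4T$ and $m<285s$. Theorem~\ref{thm:daisy} will be deduced from the following more explicit statement.

\begin{theorem}\label{thm:explicit}
There are local colourings $f_1$ and $f_2$, of arities $d_1$ and $d_2$, such that the map $A\mapsto(\sigma_{f_1}(A),\sigma_{f_2}(A))$ is not constant on any $(m,2m)$-daisy.
\end{theorem}

Here is an informal outline. It is not enough to take the checksum of a local colouring that is non-constant on all large sets. For example, if $h(x,y)=u(x)+u(y)$ for some function $u$, then $\sigma_h$ vanishes on all sets of odd size. However, we show that this cannot happen to all paddings of $h$ at once: if the checksums of $5T$ specific paddings are all constant on a daisy, then $h$ is constant on the middle part of its base. This would give a colouring with $2^{5T}$ colours. To get down to four, we add up the paddings of equal arity, drawing the local colouring for each summand at random from a large vector space. A union bound then applies because the colourings in this space behave in only few different ways on $m$-sets.

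\subsection{Cancelling the stem}

Let $f$ be a local colouring of arity $d$ with $1\le d<4T$. Call $f$ \emph{even on} $M\subseteq[n]$ if
\[
 \sum_{P\in\binom Wd}f(P)=0\quad\text{for every } W\subseteq M\text{ with }|W|=d+4T-1.
\]
The local colourings of arity $d$ that are even on $M$ form a vector space.

\begin{lemma}\label{lem:cancel}
If $\sigma_f$ is constant on a daisy $\{K\cup P:P\in\binom Md\}$, then $f$ is even on $M$.
\end{lemma}

\begin{proof}
The number $\binom{4T-1+j}{j}$ is the coefficient of $x^j$ in $(1-x)^{-4T}$. Since $4T$ is a power of $2$, this series equals $(1+x^{4T})^{-1}$ modulo $2$. Hence
\begin{equation}\label{eq:binom}
 \binom{4T-1+j}{j}\text{ is even whenever }0<j<4T.
\end{equation}

Take $W\subseteq M$ of size $d+4T-1$ and consider $\sum_{P\in\binom Wd}\sigma_f(K\cup P)$. This sum has $\binom{4T-1+d}{d}$ equal terms, so it is $0$ by~\eqref{eq:binom}. On the other hand, a $d$-set $S\subseteq K\cup W$ with $|S\cap K|=j$ lies in $K\cup P$ for exactly $\binom{4T-1+j}{j}$ choices of $P$. By~\eqref{eq:binom}, only the sets $S$ with $j=0$ contribute, so the sum equals $\sum_{S\in\binom Wd}f(S)$.
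\end{proof}

\subsection{Recovering a local colouring from its paddings}

Let $\mathcal P$ be the set of pairs $(a,b)$ of non-negative integers with $a+b\in\{2T-1,3T-1\}$. Thus $|\mathcal P|=5T$. If $h$ has arity $k$ and $(a,b)\in\mathcal P$, then $h^{a,b}$ has arity $d_1$ or $d_2$. The next lemma is the heart of the proof. Its point is that only $O(k)$ elements of $M$ are lost.

\begin{lemma}\label{lem:recover}
Let $h$ be a local colouring of arity $k$, and let $M\subseteq[n]$ have size $m$. Suppose that $h^{a,b}$ is even on $M$ for every $(a,b)\in\mathcal P$. Then $h$ is constant on the set $V$ obtained from $M$ by deleting its first $4T$ and its last $9T$ elements.
\end{lemma}

\begin{proof}
We claim that every sequence $w_1<\dots<w_{13T}$ of elements of $M$ satisfies
\begin{equation}\label{eq:windows}
 h(w_{4T},\dots,w_{4T+k-1})=h(w_{8T},\dots,w_{8T+k-1}).
\end{equation}
This implies the lemma. Indeed, given $X\in\binom Vk$, form a sequence from the first $4T-1$ elements of $M$, the elements of $X$, and the last $9T+1-k$ elements of $M$. The left-hand side of~\eqref{eq:windows} is then $h(X)$, while the right-hand side does not depend on $X$ because $k\le T$.

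Fix such a sequence. Let $\Gamma(p,p')$ be the sum of $h(X)$ over all $k$-sets $X\subseteq\{w_1,\dots,w_{13T}\}$ with least element $w_p$ and greatest element $w_{p'}$. This is taken to be $0$ if there is no such set, in particular if an index is out of range.

We work in the ring $\mathcal R:=\F_2[x,y]/(x^{4T})$. Define an $\F_2$-linear map $\Lambda:\mathcal R\to\F_2$ by
\[
 \Lambda(y^ix^j):=\Gamma(3T+i,\ 7T+k-2+i-j),\qquad i\ge0,\quad 0\le j<4T.
\]
Let $\alpha:=(1+xy)^{-1}$ and $\beta:=(1+x)^{-1}$, which exist in $\mathcal R$ as $x$ is nilpotent.

First, let us show that
\begin{equation}\label{eq:vanish}
 \Lambda(y^e\alpha^{a+1}\beta^{b+1})=0\quad\text{for all }(a,b)\in\mathcal P\text{ and }0\le e\le 2T+1.
\end{equation}
Put $u:=3T+e$ and $v:=7T+k-2+e$. Expanding the powers of $\alpha$ and $\beta$, we obtain
\begin{equation}\label{eq:expand}
 \Lambda(y^e\alpha^{a+1}\beta^{b+1})
 =\sum_{\substack{i,j\ge0\\ i+j<4T}}\binom{a+i}{a}\binom{b+j}{b}\,\Gamma(u+i,v-j).
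\end{equation}
Let $W:=\{w_{u-a},\dots,w_{v+b}\}$. This set is well defined, since $a,b\le 3T-1$ gives $u-a\ge1$ and $v+b\le 13T-2$. It has $(a+k+b)+4T-1$ elements.

Sum $h^{a,b}$ over all $(a+k+b)$-subsets of $W$, grouping them by the $k$-set $X$ on which $h$ is evaluated. Such an $X$ has at least $a$ elements of $W$ before it and at least $b$ after it. So its extreme elements are $w_{u+i}$ and $w_{v-j}$ for some $i,j\ge0$, and $|X|=k$ forces $i+j<4T$. The ignored elements can then be chosen in $\binom{a+i}{a}\binom{b+j}{b}$ ways. Hence the sum equals the right-hand side of~\eqref{eq:expand}. It is $0$ because $h^{a,b}$ is even on $M$, which proves~\eqref{eq:vanish}.

Next, we use the identities
\begin{equation}\label{eq:identities}
 \alpha+\beta=(1+y)\,x\,\alpha\beta\quad\text{and}\quad
 1+y+\alpha+y\beta=y(1+y)\,x^2\alpha\beta,
\end{equation}
both of which are checked by multiplying through by $(1+xy)(1+x)$. Consider
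\[
 \Theta:=(1+y)^{T+1}\,\alpha\beta\,(\alpha+\beta)^{2T-1}\,(1+y+\alpha+y\beta)^T.
\]
As $T$ is a power of $2$, the last factor equals $1+y^T+\alpha^T+y^T\beta^T$. Thus $\Theta$ is a sum of terms of the form appearing in~\eqref{eq:vanish}, and $\Lambda(\Theta)=0$. On the other hand,~\eqref{eq:identities} gives
\[
 \Theta=y^T(1+y)^{4T}x^{4T-1}(\alpha\beta)^{3T}=(y^T+y^{5T})\,x^{4T-1},
\]
where we used that $\alpha\beta\equiv1\pmod x$. Therefore
\[
 \Gamma(4T,4T+k-1)+\Gamma(8T,8T+k-1)=0.
\]
Each of these two sums involves exactly one $k$-set, so this is~\eqref{eq:windows}.
\end{proof}

\subsection{A large space of local colourings}

Let $g$ be a local colouring of arity $s$. The \emph{pattern} of an $m$-set $\{w_1,\dots,w_m\}\subseteq[n]$ under $g$ is the function on $\binom{[m]}s$ that sends $I$ to $g(\{w_i:i\in I\})$.

We take $g$ from the colour reduction of Cole and Vishkin~\cite{CV}. The use of such shift graph colourings for Ramsey lower bounds goes back to Duffus, Lefmann and R\"odl~\cite{DLR}. We also need to know that few patterns arise.

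\begin{lemma}\label{lem:shift}
There is a local colouring $g$ of arity $s$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:nonconstant} $g$ is not constant on any set of size $s+7$;
\item\label{it:patterns} the $m$-subsets of $[n]$ have at most $(2m+1)^{4m^2s}$ different patterns under $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct non-negative integers $x$ and $y$, let $\delta(x,y)$ be the most significant position at which their binary expansions differ, positions being counted from $0$. Put $\kappa(x,y):=2\delta(x,y)+\varepsilon$, where $\varepsilon$ is the digit of $x$ at that position. If $x\ne y$ and $y\ne z$, then $\kappa(x,y)\ne\kappa(y,z)$, since otherwise $x$ and $y$ would have the same digit at position $\delta(x,y)$.

Define integer-valued functions $c_j$ on $\binom{[n]}j$, for $j\in[s-1]$, by $c_1(x):=x$ and
\[
 c_{j+1}(x_1,\dots,x_{j+1}):=\kappa\bigl(c_j(x_1,\dots,x_j),\,c_j(x_2,\dots,x_{j+1})\bigr).
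\]
By induction, $c_j(x_1,\dots,x_j)\ne c_j(x_2,\dots,x_{j+1})$ always holds, so the definition makes sense. If $i\ge2$ and $x,y<4\tow(i)$, then
\[
 \kappa(x,y)<2\bigl(2+\tow(i-1)\bigr)\le4\tow(i-1).
\]
Since $n\le\tow(s-1)$, it follows that $c_j<4\tow(s-j)$ for each $j$. In particular, $c_{s-1}$ takes values in $\{0,\dots,7\}$. Let
\[
 g(x_1,\dots,x_s):=1\quad\text{if and only if}\quad c_{s-1}(x_1,\dots,x_{s-1})<c_{s-1}(x_2,\dots,x_s).
\]
A set of size $s+7$ contains nine blocks of $s-1$ consecutive elements. If $g$ were constant on it, then the values of $c_{s-1}$ on these blocks would be strictly monotone. This is impossible, which proves~\ref{it:nonconstant}.

For a finite non-empty set $X$ of non-negative integers, let $D(X)$ be the set of values of $\delta$ on pairs of distinct elements of $X$. We have $\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}$ for $x<y<z$, so $|D(X)|\le|X|-1$. Given an $m$-set $M$, put
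\[
 X_1:=M\quad\text{and}\quad X_{j+1}:=\{2i+\varepsilon: i\in D(X_j),\ \varepsilon\in\{0,1\}\}.
\]
Then $D(X_{j+1})=\{0\}\cup\{i+1:i\in D(D(X_j))\}$. Hence $1\le|D(X_{j+1})|\le|D(X_j)|<m$, and $|X_j|\le2m$ for all $j$.

The function $\kappa$ maps pairs of distinct elements of $X_j$ into $X_{j+1}$, so $c_j$ maps $\binom Mj$ into $X_j$. Identify each $X_j$ with an initial segment of $[2m]$, preserving the order. Then the pattern of $M$ is determined by the $s-2$ partial functions from $[2m]^2$ to $[2m]$ that are induced by $\kappa$. There are at most $(2m+1)^{4m^2}$ possibilities for each of them, which proves~\ref{it:patterns}.
\end{proof}

Fix such a $g$. For $0\le a\le s$, let $g_a:=g^{a,s-a}$, which has arity $2s$. For $\boldsymbol a=(a_1,\dots,a_5)\in\{0,\dots,s\}^5$, define a local colouring of arity $k=10s$ by
\[
 g_{\boldsymbol a}(S):=\prod_{i=1}^5g_{a_i}(S_i),
\]
where $S_1,\dots,S_5$ are the consecutive blocks of size $2s$ that make up $S$. Let $\cH$ be the $\F_2$-span of the functions $g_{\boldsymbol a}$.

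\begin{lemma}\label{lem:space}
The functions $g_{\boldsymbol a}$ form a basis of $\cH$, so $\dim\cH=(s+1)^5$. No non-zero element of $\cH$ is constant on a set of size $25s$.
\end{lemma}

\begin{proof}
First, we show that the functions $1,g_0,\dots,g_s$ are linearly independent on $\binom U{2s}$ for every $5s$-set $U\subseteq[n]$. Otherwise, there are an index $j\le s$ and coefficients $\lambda,\lambda_0,\dots,\lambda_{j-1}\in\F_2$ with
\begin{equation}\label{eq:dependence}
 g_j=\lambda+\sum_{a<j}\lambda_ag_a\quad\text{on }\binom U{2s}.
\end{equation}
Let $U'$ be $U$ without its first $2s$ and its last $s$ elements. Given $X\in\binom{U'}s$, list $(U\setminus U')\cup X$ as $x_1<\dots<x_{4s}$ and put $\gamma_p:=g(x_{p+1},\dots,x_{p+s})$. Applying~\eqref{eq:dependence} to $\{x_{p+1},\dots,x_{p+2s}\}$ gives
\[
 \gamma_{p+j}=\lambda+\sum_{a<j}\lambda_a\gamma_{p+a}\quad\text{for }0\le p\le2s.
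\]
By this recurrence, $g(X)=\gamma_{2s}$ is determined by $\gamma_0,\dots,\gamma_{j-1}$. These values involve only the first $2s$ elements of $U$, so they do not depend on $X$. Thus $g$ is constant on $U'$, which has $2s\ge s+7$ elements. This contradicts Lemma~\ref{lem:shift}\ref{it:nonconstant}.

Now let $|V|=25s$, and split $V$ into consecutive blocks $U_1,\dots,U_5$ of size $5s$. Identify the $k$-sets that meet every block in $2s$ elements with $\binom{U_1}{2s}\times\dots\times\binom{U_5}{2s}$. On this product, the constant function $1$ and the functions $g_{\boldsymbol a}$ are distinct tensor products of members of five linearly independent families. So they are linearly independent, and both assertions follow.
\end{proof}

\subsection{Deriving Theorems~\ref{thm:explicit} and~\ref{thm:daisy}}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For each $(a,b)\in\mathcal P$, choose $h_{a,b}\in\cH$ uniformly at random, with all choices independent. Put
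\[
 f_1:=\sum_{a+b=2T-1}(h_{a,b})^{a,b}\quad\text{and}\quad
 f_2:=\sum_{a+b=3T-1}(h_{a,b})^{a,b}.
\]
For an $m$-set $M\subseteq[n]$, let $E_M$ be the event that both $f_1$ and $f_2$ are even on $M$.

Fix $M$ and consider the subspaces
\[
 \cH_{a,b}:=\{h\in\cH: h^{a,b}\text{ is even on }M\},\qquad (a,b)\in\mathcal P.
\]
By Lemma~\ref{lem:recover}, a function that lies in all of them is constant on a set of size $m-13T=25s$, so it is zero by Lemma~\ref{lem:space}. Hence the codimensions of these $5T$ subspaces sum to at least $(s+1)^5$. Some $\cH_{a,b}$ therefore has codimension at least $(s+1)^5/(5T)\ge s^4/100$. Condition on all random choices except $h_{a,b}$. The values of $h_{a,b}$ for which $E_M$ occurs are then contained in one coset of $\cH_{a,b}$. Thus
\[
 \mathbb P(E_M)\le2^{-s^4/100}.
\]

In terms of the coefficients of the functions $h_{a,b}$ in the basis $(g_{\boldsymbol a})$, the event $E_M$ is described by linear equations that depend only on the pattern of $M$ under $g$. So $m$-sets with the same pattern give the same event. By Lemma~\ref{lem:shift}\ref{it:patterns} and $m<285s$, there are only $2^{O(s^3\log s)}$ different events $E_M$. Since $s$ is large, there is an outcome in which none of them occurs. Fix this outcome.

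Suppose that both checksums are constant on an $(m,2m)$-daisy with stem $K$. Split its base into two $m$-sets $M$ and $M'$. For $i\in\{1,2\}$, let $K_i$ consist of $K$ and some $m-d_i$ elements of $M'$. Then the daisy contains $\{K_i\cup P:P\in\binom M{d_i}\}$, so $f_i$ is even on $M$ by Lemma~\ref{lem:cancel}. Thus $E_M$ occurs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:daisy}]
For large $n$, we have $m<285(\log^*n+1)\le r$. So every $(r,2r)$-daisy contains an $(m,2m)$-daisy, obtained by moving $r-m$ elements of the base to the stem and discarding another $r-m$. Hence the colouring from Theorem~\ref{thm:explicit} has the required property.
\end{proof}

Let us comment on the origins of the ingredients. The overall plan, in which random local colours are summed into checksums and the stem then cancels, is taken from~\cite{PYZ}. Sums of local colours also appear in~\cite{Sales}. The particular sum over all subsets of a given size was used in~\cite{PRS}, where the stem is removed by an induction through several monochromatic layers. The divisibility~\eqref{eq:binom} is a standard device in the theory of set intersections; compare with Frankl and Wilson~\cite{FW}. We have not seen Lemma~\ref{lem:recover}, or the reduction to four colours by counting patterns, in the literature.

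\section{Upper bounds from daisy-free colourings}\label{sec:upper}

The passage from daisies to visibility is due to Axenovich and Liu~\cite[Lemma~2.1]{AL}. We include a proof of the form that we need.

\begin{lemma}\label{lem:visibility}
Let $p>r\ge2$ be integers, and let $\varphi$ be a colouring of the subsets of $[n]$ with no monochromatic $(r,2r)$-daisy. Then every colour class of the colouring $A\mapsto(|A|\bmod p,\ \varphi(A))$ is a mutual-visibility set in $Q_n$.
\end{lemma}

\begin{proof}
Let $A\ne B$ lie in the same class, with $|A|\le|B|$, and put $j:=|A\setminus B|$. A shortest path from $A$ to $B$ is obtained by adding the elements of $B\setminus A$ and removing those of $A\setminus B$, one at a time and in any order.

If $|A|=|B|$, then add one element, repeat the pair of steps ``add one, remove one'' $j-1$ times, and finally remove one element. All internal vertices have size $|A|+1$ or $|A|+2$. As $p\ge3$, they lie outside the class.

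Suppose that $|A|<|B|$, so $|B|\ge|A|+p$. Add one element and repeat the same pair of steps $j$ times. Passing only through sets of size $|A|+1$ or $|A|+2$, we reach a set $C\subseteq B$ with $|C|=|A|+1$. It remains to find a suitable maximal chain from $C$ to $B$. Only the sizes $t\equiv|A|\pmod p$ with $|A|<t<|B|$ need attention, and we treat them in increasing order.

When we come to $t$, the last set chosen is a subset of $B$ of size at most $t-p+1\le t-r$. Extend it to a set $K\subseteq B$ of size $t-r$. Since $|B|\ge t+p$, there is a $2r$-set $M\subseteq B\setminus K$. The $(r,2r)$-daisy with stem $K$ and base $M$ is not monochromatic, so it contains a $t$-set whose $\varphi$-colour differs from $\varphi(A)$. Continue the chain to this set. Once all such $t$ have been treated, complete the chain arbitrarily.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
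Apply Lemma~\ref{lem:visibility} with $p:=r+1$ to the colouring from Theorem~\ref{thm:daisy}. This gives $\chi_\mu(Q_n)\le4(290\log^*n+1)\le1200\log^*n$.
\end{proof}

For larger alphabets, one further checksum deals with all pairs of words that do not reduce to the binary case.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hamming}]
Let $\varphi$ and $r$ be given by Theorem~\ref{thm:daisy}, with $n$ so large that $r\ge q$. By Bertrand's postulate, there is a prime $p$ with $r<p\le2r$. For $x\in[q]^n$ and $c\in[q]$, let $A_c(x):=\{i:x_i=c\}$. The colour of $x$ consists of
\begin{enumerate}[label=\textup{(\alph*)}]
\item the residue of $x_1+\dots+x_n$ modulo $p$;
\item the colours $\varphi(A_1(x)),\dots,\varphi(A_q(x))$;
\item the vector $\nu(x):=(|A_1(x)|,\dots,|A_q(x)|)\in\F_3^q$.
\end{enumerate}
This uses at most $12^qp=O(\log^*n)$ colours. Let $x\ne y$ have the same colour, and let $I:=\{i:x_i\ne y_i\}$. The shortest paths from $x$ to $y$ correspond to the orders in which the coordinates in $I$ can be changed.

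First, suppose that $\{x_i,y_i\}$ is the same pair $\{c,c'\}$ for all $i\in I$. Then $z\mapsto A_c(z)$ identifies the shortest paths from $x$ to $y$ with the shortest paths from $A_c(x)$ to $A_c(y)$ in $Q_n$. For the words $z$ on these paths, $z_1+\dots+z_n$ equals $(c-c')|A_c(z)|$ plus a constant, and $c-c'$ is invertible modulo $p$. So the colour of $z$ determines $(|A_c(z)|\bmod p,\ \varphi(A_c(z)))$, and Lemma~\ref{lem:visibility} provides the required path.

In the remaining case, let $v_i\in\F_3^q$ be the change in $\nu$ caused by changing coordinate $i\in I$. The support of $v_i$ is $\{x_i,y_i\}$, so there are $i,j\in I$ such that $v_i$ and $v_j$ are linearly independent. The vectors sum to $0$ because $\nu(x)=\nu(y)$. It suffices to order $I$ so that every proper non-empty initial segment has a non-zero sum.

Set $i$ and $j$ aside. As long as the other unused indices carry at least two different vectors, we can use one of them and keep the partial sum non-zero. Eventually, they all carry the same vector $v$, where we take $v:=0$ if none is left. One of $v_i$ and $v_j$, say $v_j$, is not a multiple of $v$. Now use $i$, then the other unused indices, and finally $j$. Every proper partial sum that arises at this stage has the form $-v_j-tv$ for an integer $t$, so it is non-zero.
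\end{proof}

\section{Lower bounds from Ramsey's theorem}\label{sec:lower}

Let $R_t(u;c)$ be the least $N$ such that every $c$-colouring of $\binom{[N]}t$ is constant on $\binom Ut$ for some $u$-set $U$. Erd\H os and Rado~\cite[Theorem~1]{ER} showed that, for $u\ge t\ge2$ and $c\ge2$, this number is at most an exponential tower with $t$ entries, each of which is at most $c^tu$. We use the following consequence.

\begin{lemma}[Erd\H os and Rado~\cite{ER}]\label{lem:ER}
There is an absolute constant $C$ such that $\log^*R_t(u;c)\le t+\log^*(c^tu)+C$ for all $u\ge t\ge2$ and $c\ge2$.
\end{lemma}

The argument below is that of~\cite{AL}, except that all layers are made monochromatic by a single application of Ramsey's theorem. This is done by the initial-segment colouring used in~\cite{PRS}.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:hamming}]
Take a colouring of $Q_n$ with $\ell\ge2$ colours whose classes are mutual-visibility sets, and put $t:=2\ell$. We claim that $n<R_t(2t;\ell^t)$.

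Suppose not. Assign to each $t$-subset of $[n]$ the list of colours of its $t$ non-empty initial segments. Then there is a $2t$-set $U$ all of whose $t$-subsets receive the same list. Let $Z$ consist of the first $t$ elements of $U$. Every subset of $Z$ is an initial segment of some $t$-subset of $U$, so its colour depends only on its size. Among the $2\ell+1$ possible sizes, some three sizes $i<i'<i''$ have the same colour. Take $A\subseteq B\subseteq Z$ with $|A|=i$ and $|B|=i''$. Every shortest path from $A$ to $B$ passes through an $i'$-subset of $Z$, which has the same colour as $A$ and $B$. This contradiction proves the claim.

Lemma~\ref{lem:ER} now gives $\log^*n\le2\ell+O(\log^*\ell)$, so $\ell\ge(\frac12-o(1))\log^*n$.

Finally, the words in $\{1,2\}^n$ induce a copy of $Q_n$ in $H(n,q)$, and every shortest path of $H(n,q)$ between two such words stays inside this copy. Hence $\chi_\mu(H(n,q))\ge\chi_\mu(Q_n)$.
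\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Although the fraction of vertices of $Q_n$ in a largest mutual-visibility set is bounded away from $0$, Theorem~\ref{thm:main} shows that the trivial bound $\chi_\mu(Q_n)\ge2^n/\mu(Q_n)$ is off by a factor of order exactly $\log^*n$.

We made no attempt to optimise the constant $1200$, and the union bound in Section~\ref{sec:checksums} needs $\log^*n$ to be large. Tuning the parameters seems unlikely to bring the upper bound close to the lower one.

\begin{problem}
Does $\chi_\mu(Q_n)/\log^*n$ tend to a limit as $n\to\infty$? If so, determine this limit.
\end{problem}

The constant in our upper bound for $H(n,q)$ is exponential in $q$, while the constant in the lower bound does not depend on $q$ at all.

\begin{problem}
Determine the order of growth of $\limsup_{n\to\infty}\chi_\mu(H(n,q))/\log^*n$ as a function of $q$.
\end{problem}

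\begin{thebibliography}{99}

\bibitem{AL}
M.~Axenovich and D.~Liu.
Visibility in hypercubes.
arXiv:2402.04791.

\bibitem{BLM}
B.~Bollob\'as, I.~Leader and C.~Malvenuto.
Daisies and other Tur\'an problems.
\emph{Combin. Probab. Comput.} 20 (2011), 743--747.

\bibitem{CDDNP}
S.~Cicerone, A.~Di Fonso, G.~Di Stefano, A.~Navarra and F.~Piselli.
Mutual visibility in hypercube-like graphs.
In \emph{Structural Information and Communication Complexity (SIROCCO 2024)}, Springer, 2024.

\bibitem{CV}
R.~Cole and U.~Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Inform. and Control} 70 (1986), 32--53.

\bibitem{DiStefano}
G.~Di Stefano.
Mutual visibility in graphs.
\emph{Appl. Math. Comput.} 419 (2022), 126850.

\bibitem{DLR}
D.~Duffus, H.~Lefmann and V.~R\"odl.
Shift graphs and lower bounds on Ramsey numbers $r_k(l;r)$.
\emph{Discrete Math.} 137 (1995), 177--187.

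\bibitem{EIL}
D.~Ellis, M.-R.~Ivan and I.~Leader.
Tur\'an densities for daisies and hypercubes.
\emph{Bull. London Math. Soc.} 56 (2024), 3838--3853.

\bibitem{ER}
P.~Erd\H os and R.~Rado.
Combinatorial theorems on classifications of subsets of a given set.
\emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{FW}
P.~Frankl and R.~M.~Wilson.
Intersection theorems with geometric consequences.
\emph{Combinatorica} 1 (1981), 357--368.

\bibitem{KKVY}
S.~Klav\v zar, D.~Kuziak, J.~C.~Valenzuela-Tripodoro and I.~G.~Yero.
Coloring the vertices of a graph with mutual-visibility property.
Preprint, 2024.

\bibitem{PYZ}
O.~Pikhurko, J.~Yang and X.~Zhu.
Tur\'an densities of hypergraph augmentations.
arXiv:2610.11757.

\bibitem{PRS}
P.~Pudl\'ak, V.~R\"odl and M.~Sales.
On the Ramsey numbers of daisies I.
arXiv:2211.10377.

\bibitem{Sales}
M.~Sales.
On the Ramsey numbers of daisies II.
arXiv:2211.10385.

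\end{thebibliography}

\end{document}
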